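\documentclass[10pt, a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\swapnumbers

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{parag}[equation]{}

\newcommand{\cc}{\mathcal}
\newcommand{\GU}{\mathbf{G}_{\mathcal{U}}}
\newcommand{\Grpd}{\mathcal{G}rpd}
\newcommand{\Tors}{\mathcal{T}ors}
\newcommand{\Top}{\mathcal{T}op}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{The fundamental progroupoid of a topos by means of cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dubuc's theorem says that the covering projections of any Grothendieck
topos generate the classifying topos of a localic progroupoid, and that
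this progroupoid represents torsors. We give a short proof by
\v{C}ech cocycles. It uses neither the Joyal--Tierney representation
theorem nor hypercovers, and it shows that the localic groupoid attached
to a cover is prodiscrete. The original statement needs one correction:
it is false when the progroupoid is indexed by covering sieves, and it
is true for every topos when the members of the sieves are allowed to
be partitioned.
\end{abstract}

\maketitle

{\sc introduction.}
In \cite{D} Dubuc singles out, among the locally constant objects of a
topos $\cc{E}$, those which deserve the name of covering projections
when $\cc{E}$ is not locally connected. For each cover $\cc{U}$ their
sums form an atomic topos $\cc{G}_\cc{U}$, the classifying topos of a
localic groupoid $\GU$. His main theorem is that \emph{these groupoids
form a progroupoid $\pi_1(\cc{E})$ whose classifying topos is the topos
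$\cc{G}(\cc{E})$ of covering projections, and which represents
$K$-torsors for every group $K$} (\cite[3.21, 3.22, 6.4, 7.6]{D}). Our
purpose is to give an elementary proof of all this.

The locally connected case is due to Grothendieck--Verdier \cite{SGA},
Moerdijk \cite{M2} and Bunge \cite{B}. Kennison \cite{K} classified the
torsors of a connected topos, and Hern\'andez-Paricio \cite{HP} treated
arbitrary topological spaces. Another extension to general topoi is in
Bunge \cite{B2}. The work closest to ours is Dubuc's own simplification
\cite{D3}, where covering projections are shown to be actions of
discrete groupoids attached to hypercovers. The view of covering spaces
as sections of a constant stack, that is, as cocycles, is well known;
see Shulman \cite{S}. It underlies the treatment by higher topoi in
Hoyois \cite{H}, where the progroupoid is the diagram of all torsors.

We apply that view to one cover at a time. The transition maps of a
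covering projection form a cocycle with values in a discrete groupoid,
and, as with a monodromy group, we may suppose that the values generate
the groupoid. \emph{Generating cocycles form a small directed poset, and
$\GU$ is the inverse limit of their groupoids.} Thus the groupoid is
available from the start, and the properties of $\cc{G}_\cc{U}$ can be
read from it. In particular $\GU$ is prodiscrete, contrary to a comment
in the introduction of \cite{D}.

One point of the statement has to be corrected. In \cite{D} the
progroupoid is indexed by the covering sieves on a set of generators.
With that indexing the theorem is false, and for sheaves on the Cantor
space it is false whichever generators are chosen. We index instead by
covering sieves together with a partition of each member. When the
generators are connected this changes nothing. The covering projections,
the topoi $\cc{G}_\cc{U}$ and $\cc{G}(\cc{E})$, and the groupoids $\GU$
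are those of \cite{D}, and no hypothesis is put on $\cc{E}$.

Section 1 describes covering projections by cocycles. Section 2
constructs $\GU$ and identifies its classifying topos (theorem
\ref{fixed}). Sections 3 and 4 prove the two halves of the main theorem
(theorems \ref{classifying} and \ref{torsors}). Section 5, on which
nothing else depends, contains the counterexamples.

\vspace{1ex}

\emph{Comparison with the earlier proofs.}

The proof in \cite{D} establishes atomicity first, through a partial
action of chains of spans and a series of closure properties. The
equivalence with a classifying topos then comes from the Joyal--Tierney
theorem \cite[VIII.3]{JT}, and the transition morphisms and the torsors
are handled by the Morita theory of \'etale complete groupoids. The
proof in \cite{D3} avoids these theorems by giving up the groupoids
$\GU$, and develops in their place $n$-spans, self-dual simplicial
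families and hypercover refinements. None of these tools is needed
here. An ordinary progroupoid with the properties obtained in \cite{D3}
comes out of the same argument (corollary \ref{ordinary}).

\vspace{1ex}

{\sc context.}
Topoi are Grothendieck topoi $\gamma \colon \cc{E} \to \cc{S}$ over the
category of sets, and we reason classically. \emph{Non empty} means not
initial, both for objects and for locales. Limits of topoi and colimits
of categories are meant in the bicategorical sense.

For $W \in \cc{E}$ and a locale $L$, a \emph{map} $W \to L$ is a
continuous map to $L$ from the locale whose opens are the subobjects of
$W$. Sets are regarded as discrete locales. A map from $W$ to a set $S$
is thus an arrow $W \to \gamma^*S$, or a decomposition
$W = \sum_{s \in S} W_s$. The \emph{values} of a map to a set are the
elements with non empty fibre. Variables in formulae stand for
generalized elements. We take for granted the following standard facts.

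\begin{enumerate}
\item[(F1)] Objects and arrows of a topos can be glued along an
epimorphic family. That is, such families are of effective descent.

\item[(F2)] A product of two non empty locales is non empty. In the
localic inverse limit of a directed system of sets, the fibres of the
projections form a base of opens. (Both are immediate from the
construction of limits of locales, see \cite[II.2]{J}.)

\item[(F3)] Let $G$ be a localic groupoid with a discrete set $I$ of
objects. An \emph{action} is a family of sets $(S_i)_{i \in I}$ with
unital and associative maps $G(i,j) \times S_i \to S_j$. Actions form a
topos $\beta G$, the \emph{classifying topos}, whose colimits and finite
limits are computed on the sets $S_i$ (\cite[\S 5]{M1}).

\item[(F4)] Let $\cc{C}$ be a locally small category with finite limits,
with the topology generated by some given families, and suppose that
every object is covered by objects from a fixed small set. Then
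$Sh(\cc{C})$ is a topos, and $\Top[\cc{F}, Sh(\cc{C})]$ is equivalent to
the category of left exact functors $\cc{C} \to \cc{F}$ which make the
given families epimorphic. If $\cc{C}$ is a generating full subcategory
of a topos, closed under finite limits, and the given families are the
epimorphic ones, then $Sh(\cc{C})$ is that topos
(\cite[II 4.11, IV 1.2.1, IV 4.9.4]{SGA}).
\end{enumerate}

\tableofcontents

\section{Covering projections and cocycles}

For a set $S$ and $W \in \cc{E}$, let $S_W$ be the object
$\gamma^*S \times W$ of $\cc{E}_{/W}$. An arrow $S_W \to T_W$ is
\emph{constant} if it is $t_W$ for a function $t \colon S \to T$. If $W$
is non empty, $t$ is unique, and it is bijective when $t_W$ is
invertible. An arrow is \emph{locally constant} if it becomes constant
over each member of an epimorphic family with codomain $W$. This
property is local on $W$, and stable under composition and pull-back.

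\begin{proposition} \label{lc}
An arrow $\phi \colon S_W \to T_W$ is locally constant if and only if
$\phi(s,w) = (c(w)(s), w)$ for a map $c$ from $W$ to the set $T^S$. The
map $c$ is unique.
\end{proposition}
\begin{proof}
For $t \in T^S$ let $W_t$ be the largest subobject of $W$ over which
$\phi$ is given by $t$. The $W_t$ are pairwise disjoint, and $\phi$ is
locally constant exactly when they cover $W$, that is, when
$W = \sum_t W_t$. A map $c$ describes $\phi$ exactly when
$c^{-1}(t) \subset W_t$ for all $t$, so it has to be this decomposition.
\end{proof}

A \emph{cover} $\cc{U} = (U_i)_{i \in I}$ is a family of non empty
objects with $\sum U_i \to 1$ epimorphic. We fix one, and recall Bunge's
topos $\cc{P}_\cc{U}$ (\cite{B}). An object is an $X \in \cc{E}$
together with sets $S_i$, its \emph{fibres}, and isomorphisms
$\theta_i \colon (S_i)_{U_i} \to X \times U_i$ over $U_i$. An arrow is
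an arrow $f$ of $\cc{E}$ which, read through these isomorphisms, is
constant over each $U_i$. Colimits and finite limits are computed on the
objects $X$ and on the fibres.

For $u \colon W \to U_i$, let $\theta_u$ be the pull-back of $\theta_i$
along $u$. Given also $v \colon W \to U_j$, put
$$
\sigma(u,v) = \theta_v^{-1}\theta_u \colon (S_i)_W \to (S_j)_W,
\qquad \text{so that} \quad \sigma(v,w)\,\sigma(u,v) = \sigma(u,w).
$$
By (F1), every system of isomorphisms $\sigma$ over the $U_i \times U_j$
which satisfies this equation comes from an object of $\cc{P}_\cc{U}$,
and the arrows of $\cc{P}_\cc{U}$ correspond to the families of
functions between the fibres which commute with the $\sigma$.

\begin{definition}[{\cite[3.14]{D}}]
An object of $\cc{P}_\cc{U}$ is a \emph{covering projection} if $\sigma$
is locally constant over each $U_i \times U_j$. We write
$\cc{C}_\cc{U} \subset \cc{G}_\cc{U} \subset \cc{P}_\cc{U}$ for the full
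subcategories of covering projections and of sums of covering
projections.
\end{definition}

(An ``action triple'' in \cite{D} is a pair $(u,v)$ with non empty
domain $W$, together with a bijection $s$ such that
$\sigma(u,v) = s_W$.)

\begin{definition}
Let $G$ be a localic groupoid with set of objects $I$. A \emph{cocycle}
in $G$ is a family of maps $c \colon U_i \times U_j \to G(i,j)$ such
that $c(v,w)\,c(u,v) = c(u,w)$ on each $U_i \times U_j \times U_k$. It
is \emph{generating} if $G$ is discrete and generated by the values of
$c$. We then write $G_c$ for $G$.
\end{definition}

A cocycle in a discrete groupoid becomes generating when we pass to the
subgroupoid generated by its values. Any cocycle $c$ in $G$ gives a
functor $\beta G \to \cc{P}_\cc{U}$: keep the sets $S_i$, and let
$\sigma(u,v)$ be the action of $c(u,v)$.

\begin{parag} \label{poset} {\bf The poset of generating cocycles.}
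Put $d \geq c$ if a functor $G_d \to G_c$ which is the identity on $I$
carries $d$ to $c$. Such a functor is prescribed on the values of $d$,
hence unique. There is a cocycle in the groupoid all of whose hom-sets
are singletons. Two generating cocycles $c$, $d$ have an upper bound,
obtained from the cocycle $(c,d)$ in the groupoid with hom-sets
$G_c(i,j) \times G_d(i,j)$. Finally, distinct values of $c$ in
$G_c(i,j)$ have distinct fibres in $U_i \times U_j$, which bounds the
cardinality of $G_c$. So generating cocycles, one from each isomorphism
class, form a small directed poset.
\end{parag}

\begin{proposition} \label{union}
For $c$ generating, the functor $\beta G_c \to \cc{P}_\cc{U}$ is full
and faithful, and $\cc{C}_\cc{U}$ is the directed union of the essential
images. In particular $\cc{C}_\cc{U}$ is closed under finite limits.
\end{proposition}
\begin{proof}
Over $c^{-1}(g)$ the arrow $\sigma$ is constant, given by the action of
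$g$. Hence the functor lands in $\cc{C}_\cc{U}$. Also, a family of
functions commutes with $\sigma$ if and only if it commutes with every
value of $c$, that is, with all of $G_c$.

Conversely, by \ref{lc} the $\sigma$ of a covering projection is given
by maps $c \colon U_i \times U_j \to Bij(S_i, S_j)$. By the uniqueness
in \ref{lc} they form a cocycle. The groupoid generated by its values
acts on the $S_i$, and this action gives back $\sigma$.
\end{proof}

\section{The localic groupoid of a (fixed) cover}

\begin{definition}
$\GU$ is the localic groupoid with set of objects $I$ and
$\GU(i,j) = \lim_c G_c(i,j)$, the limit being taken in locales over the
poset \ref{poset}.
\end{definition}

We shall see in \ref{points} that this is the groupoid of \cite{D}. The
generating cocycles are the components of a cocycle $\kappa$ in $\GU$.
For $g \in G_c(i,j)$, let $[g] \subset \GU(i,j)$ be the fibre over $g$
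of the projection. An action of $G_c$ is regarded as an action of $\GU$
through this projection.

The next proposition is a case of a known property of strict
progroupoids (\cite{M2}, \cite[4.18]{K}). The cocycle $\kappa$ allows a
quick direct proof.

\begin{proposition} \label{orbits}
Every action $S$ of $\GU$ is a sum of transitive actions of groupoids
$G_c$, with $c$ depending on the summand. The summand containing $x$,
its \emph{orbit}, consists of the values of the maps $a \mapsto ax$.
\end{proposition}
\begin{proof}
First, every $[g]$ is non empty. If $g$ is a value of $c$, this holds
because $\kappa^{-1}[g] = c^{-1}(g)$. There are maps
$[h] \times [g] \to [hg]$ and $[g] \to [g^{-1}]$, so by (F2) it holds on
the groupoid generated by the values.

Let $x \in S_i$. The open $\{a \mid ax = x\}$ of $\GU(i,i)$ contains the
identity point. By (F2) it contains $[1_i]$, where $1_i$ is the identity
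of $i$ in some $G_c$. Let $g \in G_c(i,j)$. On $[g] \times [g]$ we have
$b^{-1}a \in [1_i]$, and so $ax = bx$. Since a product of two non empty
opens of $[g]$ is non empty, the map $a \mapsto ax$ has exactly one
value on $[g]$. Call it $gx$. For $h \in G_c(j,k)$ we have, on
$[h] \times [g]$,
$$
a(gx) = a(bx) = (ab)x = (hg)x .
$$
By (F2) again, $a \mapsto a(gx)$ is constant on $[h]$, with value
$(hg)x$. Therefore the elements $gx$ form a subaction which contains
$x$, and on which $\GU$ acts through a transitive action of $G_c$. It is
the set of values of the maps $a \mapsto ay$ for any one of its elements
$y$. So two such subactions are equal or disjoint.
\end{proof}

\begin{theorem} \label{fixed} $ $

1. The cocycle $\kappa$ induces an equivalence
$\beta\GU \simeq \cc{G}_\cc{U}$ which preserves the fibres.

2. $\cc{G}_\cc{U}$ is an atomic topos, connected if $\cc{E}$ is. The
inclusion in $\cc{P}_\cc{U}$ is an inverse image functor, and the fibres
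define a surjective point
$\varrho \colon \cc{S}_{/I} \to \cc{G}_\cc{U}$.
\end{theorem}
\begin{proof}
1. The functor $\beta\GU \to \cc{P}_\cc{U}$ is faithful and preserves
sums. By \ref{union} and \ref{orbits} its essential image is
$\cc{G}_\cc{U}$. To see that it is full, let $\vartheta \colon S \to T$
be a family of functions which commutes with the action of $\kappa$. We
may suppose that $S$ is a transitive action of some $G_c$. If
$g \in G_c(i,j)$ is a value of $c$ and $x \in S_i$, then
$\kappa(u,v)\,\vartheta(x) = \vartheta(gx)$ on the non empty object
$c^{-1}(g)$. So $\vartheta(x)$ and $\vartheta(gx)$ lie in the same
orbit. As the values generate $G_c$, the image of $\vartheta$ lies in a
single orbit. Enlarging $c$, we may suppose that this orbit is also an
action of $G_c$, and then $\vartheta$ is equivariant by \ref{union}.

2. By 1 and (F3), $\cc{G}_\cc{U}$ is a topos. It is atomic because every
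object is a sum of orbits, and an orbit has exactly two subobjects. The
functors to $\cc{P}_\cc{U}$, $\cc{S}_{/I}$ and $\cc{E}$ are faithful and
preserve colimits and finite limits, so they are inverse images of
surjections. The last one takes a non trivial decomposition of $1$ to a
non trivial decomposition of $1$.
\end{proof}

In \cite{D} the groupoid of a cover is the \emph{localic groupoid of the
points} $\varrho_i$, $i \in I$ (see \cite[\S 2]{D2}). A map from a
locale $Z$ to its locale of arrows $i \to j$ is an isomorphism between
the fibre functors at $i$ and $j$, pulled back to $Sh(Z)$. In other
words, it is an invertible family of maps $Z \times S_i \to S_j$,
natural in $S$.

\begin{proposition} \label{points}
$\GU$ is the localic groupoid of the points $\varrho_i$. That is, every
natural family $Z \times S_i \to S_j$ is the action of a unique map
$a \colon Z \to \GU(i,j)$.
\end{proposition}
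\begin{proof}
On $\beta G_c$ the functor $S \mapsto S_i$ is represented by $G_c(i,-)$.
By Yoneda's lemma the family is given there by a unique map
$a_c \colon Z \to G_c(i,j)$. By uniqueness the $a_c$ are compatible, so
they define $a$. The family agrees with the action of $a$ on every
orbit, hence on every object.
\end{proof}

\begin{parag} \label{refinements} {\bf Refinements.}
A refinement $\cc{V} \to \cc{U}$ consists of a function $\alpha$ between
the index sets and arrows $h_k \colon V_k \to U_{\alpha k}$. It gives a
\emph{restriction} functor $\cc{P}_\cc{U} \to \cc{P}_\cc{V}$, which
keeps $X$ and has fibres $S_{\alpha k}$ and isomorphisms $\theta_{h_k}$.
Restriction preserves covering projections, colimits and finite limits.
So it defines a geometric morphism $\cc{G}_\cc{V} \to \cc{G}_\cc{U}$
which takes $\varrho_k$ to $\varrho_{\alpha k}$.

Evaluating natural families on restricted objects gives, by
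\ref{points}, a morphism $\mathbf{G}_\cc{V} \to \GU$, functorially in
the refinement. By construction the equivalences of \ref{fixed} are
natural for these morphisms. Moreover $\mathbf{G}_\cc{V} \to \GU$
carries $\kappa_\cc{V}(u,v)$ to $\kappa_\cc{U}(h_k u, h_l v)$, since
both act on every object as $\sigma(h_k u, h_l v)$.
\end{parag}

\section{The progroupoid and its classifying topos}

\begin{definition}[{\cite[\S 5]{D}}] \label{all}
The category $c\cc{G}(\cc{E})$ has as objects the pairs $(X, \cc{U})$
with $X \in \cc{C}_\cc{U}$. An arrow $(X,\cc{U}) \to (Y,\cc{V})$ is an
arrow $f \colon X \to Y$ of $\cc{E}$ which lies in $\cc{C}_\cc{W}$ after
restriction along some refinements $\cc{W} \to \cc{U}$,
$\cc{W} \to \cc{V}$. The \emph{topos of covering projections}
$\cc{G}(\cc{E})$ is the category of sheaves on $c\cc{G}(\cc{E})$ for the
topology generated by the families of the $\cc{C}_\cc{U}$ which are
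epimorphic in $\cc{G}_\cc{U}$.
\end{definition}

The following description of the arrows does not mention refinements. It
also shows that arrows compose.

\begin{proposition} \label{arrows}
An arrow $f \colon X \to Y$ of $\cc{E}$ is an arrow
$(X,\cc{U}) \to (Y,\cc{V})$ if and only if $\theta_v^{-1} f\, \theta_u$
is locally constant for all $u \colon W \to U_i$ and
$v \colon W \to V_j$.
\end{proposition}
\begin{proof}
If the condition holds, \ref{lc} cuts each $U_i \times V_j$ into pieces
over which $f$ is constant, and the non empty pieces form the required
$\cc{W}$. Conversely, suppose that $\cc{W}$ is given. Locally on $W$ it
provides $u'$, $v'$ such that $\theta_{v'}^{-1} f\, \theta_{u'}$ is
constant. Then
$$
\theta_v^{-1} f\, \theta_u \;=\;
\sigma(v',v) \circ (\theta_{v'}^{-1} f\, \theta_{u'}) \circ \sigma(u,u')
$$
is a composite of locally constant arrows.
\end{proof}

\begin{parag} \label{sieves} {\bf Partitioned sieves.}
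Fix a set $C_0$ of non empty generators of $\cc{E}$. A \emph{covering
sieve} is a subset $J \subset C_0$ which is a cover, and which contains
every generator that has an arrow to one of its members. A
\emph{partitioned sieve} $p$ is a covering sieve $J_p$ together with a
decomposition of each $C \in J_p$ as a sum of non empty subobjects. All
these pieces form a cover $\cc{U}_p$, whose index set $I_p$ consists of
the pairs ($C$, piece of $C$).

Put $q \geq p$ if $J_q \subset J_p$ and, for $C \in J_q$, each $q$-piece
of $C$ lies in a $p$-piece of $C$. That $p$-piece is unique, so the
inclusions give refinements $\cc{U}_q \to \cc{U}_p$ compatible with
composition. We obtain a small poset $\Lambda$. It is directed: the
sieve $J_p \cap J_q$ is covering, since each product $C \times D$ is
covered by generators, and two partitions can be intersected. We need
only two further properties.
\begin{enumerate}
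\item[(a)] \emph{Every cover is refined by some $\cc{U}_p$.} Take the
generators which have an arrow to a member of the cover.
\item[(b)] \emph{Given a map from each member of $\cc{U}_p$ to a set,
there is $q \geq p$ on whose members these maps are constant.} Cut each
piece into the non empty fibres of its map.
\end{enumerate}
\end{parag}

We abbreviate the subscript $\cc{U}_p$ to $p$.

\begin{definition}
The \emph{fundamental progroupoid} is
$\pi_1(\cc{E}) = (\mathbf{G}_p)_{p \in \Lambda}$. Its classifying topos
is $\beta\pi_1(\cc{E}) = \lim_p \beta\mathbf{G}_p$. If $L$ is the locale
$\lim_p I_p$, the cone $Sh(L) \to \cc{S}_{/I_p} \to \beta\mathbf{G}_p$
defines the \emph{localic point} $Sh(L) \to \beta\pi_1(\cc{E})$.
\end{definition}

\begin{proposition} \label{colimit}
The functors $X \mapsto (X, \cc{U}_p)$ induce an equivalence
$\colim_p \cc{C}_p \simeq c\cc{G}(\cc{E})$.
\end{proposition}
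\begin{proof}
The identity of $X$ is an isomorphism in $c\cc{G}(\cc{E})$ between a
covering projection and any of its restrictions. So there is an induced
functor, and it is essentially surjective by (a). It is faithful because
on both sides an arrow is determined by its underlying arrow in
$\cc{E}$. Let $f \colon (X,\cc{U}_p) \to (Y,\cc{U}_p)$. By \ref{arrows}
and \ref{lc}, over each member of $\cc{U}_p$ the arrow $f$ is given by a
map to a set of functions. By (b), $f$ lies in some $\cc{C}_q$.
\end{proof}

\begin{theorem} \label{classifying}
For every topos $\cc{E}$, the category $\cc{G}(\cc{E})$ is a topos, and
$$
\cc{G}(\cc{E}) \;\simeq\; \lim\nolimits_p \cc{G}_p
\;\simeq\; \beta\pi_1(\cc{E}).
$$
The point $Sh(L) \to \cc{G}(\cc{E})$ induced by the points
$\varrho \colon \cc{S}_{/I_p} \to \cc{G}_p$ corresponds to the localic
point of $\beta\pi_1(\cc{E})$.
\end{theorem}
\begin{proof}
The colimit in \ref{colimit} is directed, the $\cc{C}_p$ have finite
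limits, and restriction preserves them. So $c\cc{G}(\cc{E})$ has finite
limits, and a functor on it is left exact if and only if it is so on
each $\cc{C}_p$. Restriction also preserves epimorphic families, so by
(a) those of the $\cc{C}_p$ already generate the topology. Every object
is covered by the actions $G_c(i,-)$ attached to the covers $\cc{U}_p$,
and these form a small set.

By (F4), $\cc{G}(\cc{E})$ is a topos, and a geometric morphism
$\cc{F} \to \cc{G}(\cc{E})$ amounts to a compatible family of left exact
functors $\cc{C}_p \to \cc{F}$ which preserve epimorphic families. By
(F4) applied to $\cc{C}_p \subset \cc{G}_p$, such a functor amounts to a
geometric morphism $\cc{F} \to \cc{G}_p$. Thus
$\Top[\cc{F}, \cc{G}(\cc{E})] \simeq \lim_p \Top[\cc{F}, \cc{G}_p]$,
naturally in $\cc{F}$, which is the first equivalence. The equivalences
$\beta\mathbf{G}_p \simeq \cc{G}_p$ are natural in $p$ and preserve the
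fibres (\ref{fixed}, \ref{refinements}). This gives the second
equivalence and the assertion on the points.
\end{proof}

\begin{remark}
In \cite{D} sums of covering projections are at times also treated as
objects of the site. The same proof shows that the larger site
$\colim_p \cc{G}_p$ defines the same topos.
\end{remark}

\section{Torsors and first degree cohomology}

Let $K$ be a group and $\Tors^K(\cc{E})$ the category of (right)
$K$-torsors in $\cc{E}$. Write $\Grpd[G,K]$ for the category of
morphisms of localic groupoids $G \to K$ and natural transformations. By
definition,
$pro\Grpd[\pi_1(\cc{E}), K] = \colim_p \Grpd[\mathbf{G}_p, K]$.

\begin{parag} \label{cech} {\bf Cocycles in a group.}
A \emph{$K$-cocycle} on $\cc{U}$ is a cocycle in the groupoid with set
of objects $I$ and all hom-sets equal to $K$. A \emph{coboundary}
$z \to z'$ is a family of maps $k_i \colon U_i \to K$ with
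$k_j(v)\,z(u,v) = z'(u,v)\,k_i(u)$. The endomorphisms of the trivial
torsor $K_W$ are the left multiplications by maps $W \to K$. So (F1)
gives the classical description of torsors, which is compatible with
refinements: a $K$-cocycle $z$ glues the trivial torsors into a torsor
$T_z$; the morphisms $T_z \to T_{z'}$ are the coboundaries; and every
torsor with a section over each $U_i$ is isomorphic to some $T_z$.

Let $Z(\cc{U},K)$ be the category of $K$-cocycles and \emph{constant}
coboundaries.
\end{parag}

\begin{proposition} \label{universal}
The assignment $\varphi \mapsto \varphi\kappa$ is an equivalence
$\Grpd[\GU, K] \simeq Z(\cc{U},K)$, natural in $\cc{U}$ and $K$.
\end{proposition}
\begin{proof}
Every $K$-cocycle is the image of a generating cocycle $c$ under a
functor $G_c \to K$, so it is of the form $\varphi\kappa$. A morphism
$\varphi \colon \GU \to K$ defines an action $K^\varphi$, with all
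fibres equal to $K$, by left multiplication. Given $\varphi$, $\psi$ and
elements $k_i \in K$, consider the functions $x \mapsto k_i x$. They
form an equivariant map $K^\varphi \to K^\psi$ exactly when $k$ is a
natural transformation $\varphi \to \psi$. They form an arrow of
$\cc{P}_\cc{U}$ exactly when $k$ is a coboundary
$\varphi\kappa \to \psi\kappa$. By \ref{fixed} the two conditions are
equivalent. Naturality in $\cc{U}$ follows from the last sentence of
\ref{refinements}, and naturality in $K$ is clear.
\end{proof}

\begin{theorem} \label{torsors}
For every topos $\cc{E}$ there is an equivalence, natural in the group
$K$,
$$
pro\Grpd[\pi_1(\cc{E}), K] \;\simeq\; \Tors^K(\cc{E}).
$$
\end{theorem}
\begin{proof}
By \ref{universal} the left side is $\colim_p Z(\cc{U}_p, K)$. By
\ref{cech}, $z \mapsto T_z$ is a faithful functor from this colimit to
$\Tors^K(\cc{E})$. It is essentially surjective by (a), since a torsor
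has sections over the members of some cover. It is full because, by (b),
a coboundary on $\cc{U}_p$ becomes constant on some $\cc{U}_q$.
\end{proof}

This completes the proof of the main theorem. If we keep the discrete
groupoids instead of passing to their limits, we get the form of the
theorem given in \cite[\S 8]{D3}.

\begin{corollary} \label{ordinary}
The groupoids $G_c$, for $p \in \Lambda$ and $c$ a generating cocycle on
$\cc{U}_p$, form an ordinary progroupoid which represents torsors and
has classifying topos $\cc{G}(\cc{E})$.
\end{corollary}
\begin{proof}
Put $(q,d) \geq (p,c)$ if $q \geq p$ and a functor $G_d \to G_c$, equal
to $\alpha \colon I_q \to I_p$ on objects, carries $d$ to the
restriction of $c$. This functor is unique. For each $q \geq p$ there is
such a $d$, obtained from the restriction of $c$, seen as a cocycle in
the groupoid with hom-sets $G_c(\alpha k, \alpha l)$. So by \ref{poset}
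the pairs form a directed poset.

For fixed $p$, the category $\cc{C}_p$ is the directed union of the full
subcategories $\beta G_c$. Likewise $Z(\cc{U}_p,K)$ is the directed
union of the full subcategories $\Grpd[G_c,K]$, since naturality can be
tested on the values of $c$. Hence
$\colim_{(p,c)} \Grpd[G_c,K] \simeq \Tors^K(\cc{E})$ and
$\colim_{(p,c)} \beta G_c \simeq c\cc{G}(\cc{E})$.

The proof of \ref{classifying} now applies, provided that the epimorphic
families of the $\beta G_c$ generate the topology. Let $(X_n \to X)$ be
epimorphic in $\cc{C}_p$. The orbits $O$ of $X$ cover it within some
$\beta G_c$. For each $O$ there is an $n$ such that
$X_n \times_X O \to O$ is an epimorphism, and this arrow lies in some
$\beta G_d$. The composite family refines the given one.
\end{proof}

\section{Why the sieves have to be partitioned}

Let $\pi'(\cc{E})$ be the system of the groupoids $\mathbf{G}_J$ indexed
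by the covering sieves $J \subset C_0$ alone, as in \cite[\S 6]{D}. This
system has property (a), but in general it lacks (b). As a result the
functor in \cite[5.8]{D}, which corresponds to that of \ref{colimit},
need not be full.

\begin{example}
Let $\cc{E} = \cc{S}$, and let $C_0$ consist of one set with two
elements. The only covering sieve is $C_0$. A covering projection for
this cover is a set $X$ with two bijections $S \to X$, so the covering
projections form the topos of sets with an automorphism. Thus
$\pi'(\cc{S}) = \mathbb{Z}$. But $\cc{G}(\cc{S}) = \cc{S}$, and all
torsors in $\cc{S}$ are trivial. Both \ref{classifying} and
\ref{torsors} fail for $\pi'$.
\end{example}

For $C_0 = \{1\}$ one finds instead the trivial group, so $\pi'$ depends
on the generators. The system $\pi_1(\cc{E})$ is also built from $C_0$,
but by \ref{classifying} and \ref{torsors} its classifying topos and the
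functor it represents on groups do not depend on $C_0$. In the next
example no choice of generators repairs $\pi'$.

\begin{example}
Let $\cc{E}$ be the topos of sheaves on the Cantor space, $C_0$ any set
of non empty generators, and $K = \mathbb{Z}/2$. All torsors are
trivial, since every open cover is refined by a partition into clopen
sets. The support of any $C \in C_0$ meets both some clopen set and its
complement, so we can choose a non constant map $t_C \colon C \to K$.
Then $z(u,v) = t_C(u) + t_D(v)$, on $C \times D$, is a $K$-cocycle on
the sieve $C_0$.

Suppose that on some covering sieve $J$ there is a constant coboundary
$k \colon z \to 0$. Then the maps $t_C + k_C$, $C \in J$, glue to a map
$f \colon 1 \to K$. Choose $D \in J$, a non empty subobject of $D$ on
which $f$ is constant, and a generator $C$ with an arrow to that
subobject. Then $C \in J$ and $t_C$ is constant, a contradiction. By
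\ref{universal}, the category $pro\Grpd[\pi'(\cc{E}), K]$ has at least
two isomorphism classes, whereas $\Tors^K(\cc{E})$ has one.
\end{example}

\end{document}
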